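\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bst}{\boldsymbol{t}}
\newcommand{\bbst}{\bar{\boldsymbol{t}}}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE A short derivation of the bilinear identities of the\\[4mm]
$(q,t)$-deformed 2d Toda hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfill
\begin{abstract}
Bourgine and Garbali attached a refined tau function to every element of the quantum toroidal $\gl(1)$ algebra, and showed that these functions obey two families of bilinear identities. A short self-contained proof of these identities is presented. The oscillators of two Fock spaces are regrouped into two commutative fields, each made of the creation modes of one space and the annihilation modes of the other. In these variables, both Drinfeld currents reduce to the same sum of two exponentials, and a symmetry exchanges the two terms. Both families of identities then follow from one commutator and a geometric series. The deformed Virasoro algebra and the zero modes of its free field representation are not needed.
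\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}
All the equations of the 2d Toda hierarchy \cite{UT} are contained in a contour integral quadratic in the tau function. In the approach of the Kyoto School \cite{JM,AZ}, this bilinear identity is the matrix element of a commutation relation: on two copies of the Fock space, the tensor square of a group element commutes with a Casimir operator built from free fermions. Bourgine and Garbali \cite{BG} carried this construction over to the quantum toroidal $\gl(1)$ algebra $\CE$ \cite{DI,Miki}. The tensor square gives way to the Drinfeld coproduct, and fermions are no longer available. The commutation relation, immediate in the classical case, becomes the substantial step. The aim of this paper is to reduce that step to a few lines.

\paragraph{Refined bilinear identities}
An element $G\in\CE$ and a weight $u\in\mC^\times$ define a series $\tau_u(\bst,\bbst|G)$ in two sets of times, see \eqref{tau}. Write $\Delta(G)=\sum_\alpha G_\alpha\otimes G'_\alpha$. The main theorem of \cite{BG} asserts that, for every $n\in\mZ$,
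\begin{equation}\label{intro}
\begin{split}
&\sum_\alpha\oint_\infty\frac{dz}{2i\pi}z^{-n-1}e^{-\sum_{k>0}(\g^kt_k-t'_k)r_kz^k}\\
&\hspace{20mm}\times\tau_u(\bst+[\g^{-1}z^{-1}],\bbst|G_\alpha)\,\tau_{uq^{-n}t^{-1}}(\bst'-[\g^{-2}z^{-1}],\bbst'|G'_\alpha)\\
+&\sum_\alpha\oint_0\frac{dz}{2i\pi}z^{-n-1}e^{\sum_{k>0}(\g^kt_{-k}-t'_{-k})p^kz^{-k}}\\
&\hspace{20mm}\times\tau_{ut^{-1}}(\bst,\bbst-[\g z]_{q,t}|G_\alpha)\,\tau_{uq^{-n}}(\bst',\bbst'+[z]_{q,t}|G'_\alpha)=0,
\end{split}
\end{equation}
together with a companion identity \eqref{second} in which $q$ and $t^{-1}$ trade places. We prove both identities, for arbitrary $G$, starting from the definitions.

\paragraph{Earlier derivations}
The proof in \cite{BG} rests on two external results. One is the factorization of the level $(2,0)$ representation of $\CE$ into a Heisenberg algebra and the deformed Virasoro algebra \cite{FHSSY}. The other is the commutation of the latter with its screening charges \cite{SKAO}. A dictionary between zero modes and weights connects them.

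It is known that the deformed Virasoro algebra can be bypassed. The commutation of the screening charges with $\CE$ is stated in \cite[Lemma 5.1]{BFM} as the outcome of a direct computation, and the shortest form of this computation known to us is \cite[Lemma 2.1]{FJMV}. That lemma normal-orders four products of vertex operators and cancels two delta functions. To apply it here, one must also verify its hypotheses, namely four contractions and conditions on zero modes, for the current $x^+(z)$ and again for $x^-(z)$. Another route glues two intertwiners into a screening current \cite{Z}, which moves the computation to the construction of the intertwiners.

\paragraph{Crossed modes}
We pair the annihilation modes of each Fock space with the creation modes of the \emph{other} one. This gives two commutative fields $P(z)$ and $Q(z)$, with three benefits.
\begin{itemize}
\item The current $u_1e^{-P(z)}+u_2e^{-Q(z)}$ can be read off from the coproducts of both $x^+(z)$ and $x^-(z)$, so there is only one current to treat.
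\item The commutator of $P$ and $Q$ is given by the same formula for positive and negative modes, so one contraction covers both orders of a product.
\item Exchanging $P$ and $Q$ is a symmetry, so the second exponential needs no computation.
\end{itemize}
Only the commutator \eqref{comm} is left to evaluate. We have not met these variables in the literature, and they are the contribution of this paper. The other ingredients are borrowed. The screening current and the cancellation of two delta functions go back to \cite{SKAO}, as does the exchange of $q$ and $t^{-1}$ between the two screenings. That $x^+$ and $x^-$ agree at level two up to Heisenberg factors is contained in \cite{FHSSY}. The passage from operators to tau functions is the classical one \cite{JM,AZ}, also followed in \cite{BG}.

\paragraph{Outline}
Section \ref{sec:algebra} introduces the crossed modes and proves the commutation relation. Section \ref{sec:hierarchy} states the bilinear identities in full and recovers the refined Toda equations. Section \ref{sec:discussion} is a brief discussion. The matrix element that turns the commutation relation into the identities is taken in Appendix \ref{app}.

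\paragraph{Notations}
The parameters $q\neq t$ are non-zero complex numbers, neither of them a root of unity. As in \cite{BG},
\begin{equation}
(q_1,q_2)=(t^{-1},q),\qquad \g^2=(q_1q_2)^{-1}=p^{-1},\qquad r_k=\frac{1-t^k}{1-q^k},
\end{equation}
and a square root $\g^{1/2}$ is fixed. The times are $\bst=(t_1,t_2,\dots)$ and $\bbst=(t_{-1},t_{-2},\dots)$. The shifts $[z]$, $[z]_{q,t}$ and $[z]_{t,q}$ have $k$-th components $z^k/k$, $r_kz^k/k$ and $r_k^{-1}z^k/k$. The symbol $\oint_0\frac{dz}{2i\pi}$ extracts the coefficient of $z^{-1}$, and $\oint_\infty\frac{dz}{2i\pi}$ extracts minus this coefficient.

\section{Quantum toroidal $\gl(1)$ algebra and crossed modes}\label{sec:algebra}

\subsection{Coproduct and horizontal Fock representation}
The algebra $\CE$ is generated by the modes of $x^\pm(z)=\sum_{k\in\mZ}x_k^\pm z^{-k}$, the Cartan modes $a_k$ ($k\neq0$), and the central elements $\g^{\pm c/2}$, $\g^{\pm\bar c}$. It is graded by the mode number. We set
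\[
\psi^\pm(z)=\g^{\mp\bar c}\exp\Big(\pm\sum_{k>0}a_{\pm k}z^{\mp k}\Big).
\]
The tau functions and their identities are formulated in terms of two standard homomorphisms, $\Delta$ and $\rho_u$ \cite{FHHSY}, which we recall in the conventions of \cite{BG}. The defining relations of $\CE$ are not used below.

\paragraph{Coproduct}
The elements $c$ and $\bar c$ are primitive. With $c_1=c\otimes1$ and $c_2=1\otimes c$,
\begin{equation}\label{cop}
\begin{split}
\Delta(x^+(z))&=x^+(z)\otimes1+\psi^-(\g^{c_1/2}z)\otimes x^+(\g^{c_1}z),\\
\Delta(x^-(z))&=x^-(\g^{c_2}z)\otimes\psi^+(\g^{c_2/2}z)+1\otimes x^-(z),\\
\Delta(a_k)&=a_k\otimes\g^{-|k|c/2}+\g^{|k|c/2}\otimes a_k.
\end{split}
\end{equation}
Any $\Delta(G)$ is a sum $\sum_\alpha G_\alpha\otimes G'_\alpha$ with homogeneous factors, in which only finitely many $G'_\alpha$ have degree below a given bound. This is visible for the generators, and it is preserved by products.

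\paragraph{Fock representation}
Let $\CF=\mC[J_{-1},J_{-2},\dots]\ket{\emptyset}$, where $[J_k,J_l]=k\delta_{k+l,0}$ and $J_k\ket{\emptyset}=0$ for $k>0$. Normal ordering moves positive modes to the right. For $k>0$, put
\begin{equation}\label{h}
h_k=\frac{1-q_2^k}{k}J_k,\qquad h_{-k}=\frac{1-q_1^k}{k}J_{-k},\qquad h_\pm(z)=\sum_{k>0}h_{\pm k}z^{\mp k}.
\end{equation}
The representation $\rho_u$ on $\CF$ has $(c,\bar c)=(1,0)$ and $a_k\mapsto\g^{-|k|/2}(\g^{2|k|}-1)h_k$. The currents act as
\begin{equation}\label{fock}
\begin{aligned}
x^+(z)&\mapsto u\,e^{h_-(z)}e^{-h_+(z)},& \psi^-(\g^{1/2}z)&\mapsto e^{h_-(z)-h_-(\g^2z)},\\
x^-(z)&\mapsto u^{-1}e^{-h_-(\g z)}e^{h_+(z/\g)},\qquad& \psi^+(\g^{1/2}z)&\mapsto e^{h_+(z/\g)-h_+(\g z)}.
\end{aligned}
\end{equation}
A given vector of $\CF$ is killed by all elements of large enough degree. Hence the sum over $\alpha$ is finite on each vector of $\CF\otimes\CF$, and $\rho_{u_1,u_2}=(\rho_{u_1}\otimes\rho_{u_2})\Delta$ is a representation. Modes acting on the second factor carry a prime.

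\subsection{Representation of level $(2,0)$}
\paragraph{Crossed modes}
Define
\begin{equation}
P(z)=\sum_{k\neq0}P_kz^{-k}=h_+(z/\g)+h'_-(z),\qquad
Q(z)=\sum_{k\neq0}Q_kz^{-k}=h_-(\g z)+h'_+(z).
\end{equation}
The $P_k$ commute among themselves, and so do the $Q_k$. Moreover, for $k$ of either sign,
\begin{equation}\label{PQ}
[Q_k,P_l]=\frac{(1-q_1^k)(1-q_2^k)}{k}\,\delta_{k+l,0}.
\end{equation}
For $k>0$ this is $[h'_k,h'_{-k}]$. For $k<0$ it is $\g^{-2k}[h_k,h_{-k}]$, which takes the same form because $\g^2q_1q_2=1$.

\paragraph{Drinfeld currents}
Let $B_k=h_k+\g^{|k|}h'_k$, with generating series $B_-(z)=h_-(z)+h'_-(\g z)$ and $B_+(z)=h_+(z)+h'_+(z/\g)$, and let
\begin{equation}
T_{u_1,u_2}(z)=u_1e^{-P(z)}+u_2e^{-Q(z)}.
\end{equation}
Substituting \eqref{fock} into \eqref{cop}, we find $\rho_{u_1,u_2}(a_k)=(\g^{|k|}-\g^{-|k|})B_k$ and
\begin{equation}\label{level2}
\begin{split}
\rho_{u_1,u_2}(x^+(z))&=u_1e^{h_-(z)}e^{-h_+(z)}+u_2e^{B_-(z)-h_-(\g^2z)}e^{-h'_+(\g z)}\\
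&=e^{B_-(z)}\,T_{u_1,u_2}(\g z),\\
\rho_{u_1,u_2}(x^-(z))&=u_1^{-1}e^{-h_-(\g^2z)}e^{B_+(z)-h'_+(\g z)}+u_2^{-1}e^{-h'_-(\g z)}e^{h'_+(z/\g)}\\
&=(u_1u_2)^{-1}\,T_{u_1,u_2}(\g z)\,e^{B_+(z)}.
\end{split}
\end{equation}
No contraction arises, since creation modes stay on the left throughout. Each factor sends a vector to a Laurent series with finitely many negative powers of $z$, so these products are well defined.

\subsection{Basic bilinear condition}
Let $(\mu,\nu)$ be either $(q_2,q_1)$ or $(q_1,q_2)$. The two choices are treated together. Define operators $\Phi_n$ on $\CF\otimes\CF$ by
\begin{equation}\label{S}
S(z)=\sum_{n\in\mZ}\Phi_nz^n=\no{\exp\Big(\sum_{k\neq0}s_kz^{-k}\Big)},\qquad s_k=\frac{Q_k-P_k}{1-\mu^{-k}}.
\end{equation}
We prove that, for all $n\in\mZ$, $u\in\mC^\times$ and $G\in\CE$,
\begin{equation}\label{bbc}
\rho_{\nu u,\,\mu^{-n}u}(G)\,\Phi_n=\Phi_n\,\rho_{u,\,\nu\mu^{-n}u}(G).
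\end{equation}

\paragraph{Reduction to one current}
The elements $G$ obeying \eqref{bbc} form a subalgebra, so it suffices to consider generators. The central ones act by the same scalars on both sides. Since $Q_k-P_k=\pm(\g^{|k|}h_k-h'_k)$ commutes with every $B_l$, so does $\Phi_n$. The product of the two weights is the same on both sides of \eqref{bbc}. By \eqref{level2}, it remains to show that
\begin{equation}\label{goal}
T_{\nu u,\,\mu^{-n}u}(w)\,\Phi_n=\Phi_n\,T_{u,\,\nu\mu^{-n}u}(w).
\end{equation}

\paragraph{One commutator}
By \eqref{PQ}, for every $k\neq0$,
\begin{equation}\label{comm}
[-Q_k,s_{-k}]=\frac{1-\nu^k}{k}.
\end{equation}
We normal-order with $e^Xe^Y=e^{[X,Y]}e^Ye^X$ and the expansion
\[
\exp\Big(\sum_{k>0}\frac{1-\nu^k}{k}x^k\Big)=\frac{1-\nu x}{1-x}=1+(1-\nu)\sum_{k>0}x^k.
\]
The positive and negative values of $k$ in \eqref{comm} give respectively
\begin{align*}
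e^{-Q(w)}S(z)&=\Big(1+(1-\nu)\sum_{k>0}(z/w)^k\Big)\no{e^{-Q(w)}S(z)},\\
S(z)e^{-Q(w)}&=\Big(1+(1-\nu^{-1})\sum_{k>0}(w/z)^k\Big)\no{e^{-Q(w)}S(z)}.
\end{align*}
Subtracting $\nu$ times the second line from the first leaves the prefactor $(1-\nu)\sum_{k\in\mZ}(z/w)^k$. Matrix elements of the normal-ordered product are Laurent polynomials, so this prefactor sets $z=w$ in them. The coefficient of $z^n$ is therefore
\begin{equation}\label{Qrel}
e^{-Q(w)}\Phi_n-\nu\,\Phi_ne^{-Q(w)}=(1-\nu)\,w^{-n}W(w),\qquad W(w)=\no{e^{-Q(w)}S(w)}.
\end{equation}

\paragraph{Symmetry}
The derivation of \eqref{Qrel} used only the commutators of the crossed modes and the definition \eqref{S}. These commutators are invariant under
\[
(P,Q,\mu,\nu)\to(Q,P,\mu^{-1},\nu^{-1}).
\]
This substitution sends $s_k$ to $\mu^{-k}s_k$, hence $S(z)$ to $S(\mu z)$ and $\Phi_n$ to $\mu^n\Phi_n$. It sends $W(w)$ to $\no{e^{-P(w)}S(\mu w)}$, which is $W(w)$ again, because the exponents of $S(w)$ and $S(\mu w)$ differ by $Q(w)-P(w)$. Thus \eqref{Qrel} also yields
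\begin{equation}\label{Prel}
\mu^n\big(e^{-P(w)}\Phi_n-\nu^{-1}\Phi_ne^{-P(w)}\big)=(1-\nu^{-1})\,w^{-n}W(w).
\end{equation}
Adding $\nu$ times \eqref{Prel} to \eqref{Qrel} removes $W(w)$:
\[
\big(\nu\mu^ne^{-P(w)}+e^{-Q(w)}\big)\Phi_n=\Phi_n\big(\mu^ne^{-P(w)}+\nu e^{-Q(w)}\big).
\]
After multiplication by $\mu^{-n}u$, this is \eqref{goal}. The relation \eqref{bbc} is proved.

\section{Refined Toda hierarchy}\label{sec:hierarchy}

\subsection{Refined tau functions and bilinear identities}
The refined tau function of $G\in\CE$ is the formal series \cite{BG}
\begin{equation}\label{tau}
\tau_u(\bst,\bbst|G)=\bra{\bst}\rho_u(G)\ket{\bbst},\qquad
\bra{\bst}=\bra{\emptyset}e^{\sum_{k>0}t_kJ_k},\quad \ket{\bbst}=e^{\sum_{k>0}t_{-k}J_{-k}}\ket{\emptyset}.
\end{equation}
The theorem is the following statement. \emph{Let $G\in\CE$, with $\Delta(G)=\sum_\alpha G_\alpha\otimes G'_\alpha$, and let $u\in\mC^\times$ and $n\in\mZ$. Then \eqref{intro} holds, and so does}
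\begin{equation}\label{second}
\begin{split}
&\sum_\alpha\oint_\infty\frac{dz}{2i\pi}z^{-n-1}e^{\sum_{k>0}(\g^kt_k-t'_k)z^k}\\
&\hspace{20mm}\times\tau_u(\bst-[\g z^{-1}]_{t,q},\bbst|G_\alpha)\,\tau_{uqt^n}(\bst'+[z^{-1}]_{t,q},\bbst'|G'_\alpha)\\
+&\sum_\alpha\oint_0\frac{dz}{2i\pi}z^{-n-1}e^{-\sum_{k>0}(\g^kt_{-k}-t'_{-k})r_k^{-1}z^{-k}}\\
&\hspace{20mm}\times\tau_{uq}(\bst,\bbst+[\g z]|G_\alpha)\,\tau_{ut^n}(\bst',\bbst'-[z]|G'_\alpha)=0.
\end{split}
\end{equation}
\emph{Both are identities of formal series in $\bst,\bbst,\bst',\bbst'$, and each monomial in these times receives contributions from finitely many $\alpha$.}

The two identities are the matrix elements of \eqref{bbc} for the two choices of $(\mu,\nu)$, as shown in Appendix \ref{app}. Being linear in $G$, they extend to power series with coefficients in $\CE$, such as exponentials of generators.

\subsection{Equations of the refined hierarchy}
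We indicate how two consequences drawn in \cite{BG} are recovered.

\paragraph{Refined Toda equations}
Write $\tau_u=\tau_u(\bst,\bbst|G_\alpha)$ and $\p_{\pm1}=\p/\p t_{\pm1}$, and let $\tau'_u$ be the tau function of $G'_\alpha$ at the times $t'_k=\g^{|k|}t_k$. Take $n=\mp1$ in \eqref{intro}, differentiate in $t'_{\mp1}$, and set $t'_k=\g^{|k|}t_k$ for all $k$. The derivative $\p/\p t'_{\pm1}$ acts on $\tau'_u$ as $\g^{-1}\p_{\pm1}$. For $n=-1$ we divide by $-p$, while for $n=1$ we divide by $-r_1$ and replace $u$ with $ut$. This gives
\begin{equation}
\begin{split}
&\sum_\alpha\big[\p_1\tau_u\,\p_{-1}\tau'_{up}-p\,\tau_u\,\p_1\p_{-1}\tau'_{up}+\tau_{u/t}\,\tau'_{uq}\big]=0,\\
&\sum_\alpha\big[\p_{-1}\tau_u\,\p_1\tau'_{u/p}-p\,\tau_u\,\p_1\p_{-1}\tau'_{u/p}+\tau_{ut}\,\tau'_{u/q}\big]=0.
\end{split}
\end{equation}

\paragraph{Universal form}
In this paragraph only, we take for granted the universal R-matrix of $\CE$ extended by two gradings $d,\bar d$ (see \cite{Negut} and \cite[Section 5]{BG}). It has the form $\CR=\g^{d\otimes c+c\otimes d+\bar c\otimes\bar d+\bar d\otimes\bar c}\sum_bb^*\otimes b$ with $b\in\CE$, and it obeys $(1\otimes\Delta)\CR=\CR_{13}\CR_{12}$. The grading $d$ acts on $\CF$ as $L_0=\sum_{k>0}J_{-k}J_k$. For $\CL(u)=\g^{d\otimes1+c\otimes L_0}\sum_bb^*\otimes\rho_u(b)$, the coproduct property reads
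\[
\CL_{13}(u_2)\CL_{12}(u_1)=\g^{2d\otimes1+c\otimes(L_0+L'_0)}\sum_bb^*\otimes\rho_{u_1,u_2}(b).
\]
Since $\Phi_n$ raises $L_0+L'_0$ by $n$, applying \eqref{bbc} to each $b$ gives both $RLL$-type relations of \cite{BG},
\begin{equation}
(\g^{cn}\otimes\Phi_n)\,\CL_{13}(\nu\mu^{-n}u)\CL_{12}(u)=\CL_{13}(\mu^{-n}u)\CL_{12}(\nu u)\,(1\otimes\Phi_n).
\end{equation}

\section{Discussion}\label{sec:discussion}
The proof has three steps: the rewriting \eqref{level2} of the coproduct, the relation \eqref{Qrel} with its mirror image, and one matrix element. The gain comes from the way the Heisenberg modes $B_k$ are removed. The deformed Virasoro current is obtained by removing them so that what is left commutes with $B_k$, which introduces denominators $1+p^k$. Our current $T_{u_1,u_2}(z)$ does not commute with $B_k$, but this property is never needed. Giving it up leaves two exponentials of commutative fields, and the shifts of the weights appear simply as the coefficients that eliminate $W(w)$ between \eqref{Qrel} and \eqref{Prel}.

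Only the identities with a single contour have been considered. It would be interesting to see whether crossed modes also help with the higher screening charges, for which \cite{BG} anticipates identities with several contours.

\appendix
\section{Derivation of the refined bilinear identities}\label{app}
Let $A_k=\g^{|k|}J_k-J'_k$. By \eqref{h} and \eqref{S}, for $k>0$,
\[
s_{-k}=\frac{1-q_1^k}{1-\mu^k}\,\frac{A_{-k}}{k},\qquad s_k=-\frac{1-q_2^k}{1-\mu^{-k}}\,\frac{A_k}{k}.
\]
Put $\tilde S(z)=S(tz)$ if $\mu=q$, and $\tilde S(z)=S(z)$ if $\mu=t^{-1}$. The coefficient of $z^n$ in $\tilde S(z)$ is a multiple of $\Phi_n$, so it obeys \eqref{bbc}. We have $\tilde S(z)=e^{\sum_{k>0}f_kA_{-k}/k}\,e^{\sum_{k>0}g_kA_k/k}$ with the following data.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(\mu,\nu)$ & $f_k$ & $g_k$ & $(u,\nu\mu^{-n}u)$ & $(\nu u,\mu^{-n}u)$\\
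\hline
$(q,t^{-1})$ & $-r_kz^k$ & $p^kz^{-k}$ & $(u,uq^{-n}t^{-1})$ & $(ut^{-1},uq^{-n})$\\
$(t^{-1},q)$ & $z^k$ & $-r_k^{-1}z^{-k}$ & $(u,uqt^n)$ & $(uq,ut^n)$\\
\hline
\end{tabular}
\end{center}
For $k>0$, we have $\bra{\bst}J_{-k}=kt_k\bra{\bst}$ and $J_k\ket{\bbst}=kt_{-k}\ket{\bbst}$. On either side, one exponential of $\tilde S(z)$ therefore acts as a scalar, and the other one shifts the times:
\begin{equation}\label{sandwich}
\begin{split}
\big(\bra{\bst}\otimes\bra{\bst'}\big)\tilde S(z)&=e^{\sum_{k>0}f_k(\g^kt_k-t'_k)}\,\bra{\{t_k+\g^kg_k/k\}}\otimes\bra{\{t'_k-g_k/k\}},\\
\tilde S(z)\big(\ket{\bbst}\otimes\ket{\bbst'}\big)&=e^{\sum_{k>0}g_k(\g^kt_{-k}-t'_{-k})}\,\ket{\{t_{-k}+\g^kf_k/k\}}\otimes\ket{\{t'_{-k}-f_k/k\}}.
\end{split}
\end{equation}
Take the matrix element of \eqref{bbc} between $\bra{\bst}\otimes\bra{\bst'}$ and $\ket{\bbst}\otimes\ket{\bbst'}$, and insert $\Delta(G)=\sum_\alpha G_\alpha\otimes G'_\alpha$. The coefficient of a monomial in the times is a matrix element between fixed vectors, so it involves finitely many $\alpha$.

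With the first row of the table, the first line of \eqref{sandwich} turns the right-hand side of \eqref{bbc} into minus the sum of integrals $\oint_\infty$ in \eqref{intro}. The second line turns the left-hand side into the sum of integrals $\oint_0$. This proves \eqref{intro}. The second row of the table gives \eqref{second} in the same way, which completes the proof.

\end{document}
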